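\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}^{1,p}_0(\Omega)}
\newcommand{\W}{W^{1,p}_0(\Omega)}
\newcommand{\la}{\underline{\lambda}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\rightsquigarrow}

\begin{document}

\title[A jumping problem with measure data]{A jumping problem with
measure data via Schauder's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colturato and Degiovanni on
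the number of entropy solutions of a $p$-Laplace equation with a
jumping nonlinearity and measure data. Schauder's theorem is the only
topological tool, and the two solutions are distinguished by the sign
of an explicit functional.
\end{abstract}
\maketitle


\section{Introduction}
Fix $1<p<\infty$ and a bounded, connected, open set
$\Omega\subseteq\R^N$. This note concerns the Dirichlet problem
\begin{equation}
\label{eq:main}
\begin{cases}
-\Delta_p u = g(x,u,\nabla u) + t\mu_0 + \mu_1
&\qquad\text{in $\Omega$}\,,\\
u=0 &\qquad\text{on $\partial\Omega$}\,,
\end{cases}
\end{equation}
where $\Delta_p u=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ and
$t$ is a real parameter. The data $\mu_0,\mu_1$ lie in the space
$\M=\M_b^p(\Omega)$ of bounded Radon measures that do not charge sets
of zero $p$-capacity. Let
\[
\lambda_1=\inf\left\{\frac{\|\nabla\varphi\|_p^p}{\|\varphi\|_p^p}:\,\,
\varphi\in C^\infty_c(\Omega)\setminus\{0\}\right\}>0
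\]
be the first eigenvalue of $-\Delta_p$. On the Carath\'eodory function
$g:\Omega\times(\R\times\R^N)\to\R$ we impose two conditions:
\begin{itemize}
\item[$(g_1)$]
\emph{for some $\alpha\in L^1(\Omega)$ and $\beta\in\R$, the bound
\[
|g(x,s,\xi)|\le\alpha(x)+\beta|s|^{p-1}+\beta|\xi|^{p-1}
\]
holds for a.e. $x\in\Omega$ and all $(s,\xi)$;}
\item[$(g_2)$]
\emph{there are real numbers $\la<\lambda_1<\lb$ such that, for all
$x$ outside a fixed negligible set,
\[
r_n^{1-p}\,g(x,r_ns_n,r_n\xi_n)\to
\la\,(s^+)^{p-1}-\lb\,(s^-)^{p-1}
\]
for all sequences $r_n\to+\infty$, $s_n\to s$, $\xi_n\to\xi$.}
\end{itemize}
Our purpose is to give a simpler proof of the following result of
\textsc{Colturato} and \textsc{Degiovanni}~\cite[Theorem~1.1]{CD22}.

\begin{thm}
\label{thm:main}
Let $\mu_0,\mu_1\in\M$ with $\mu_0\ge0$ and $\mu_0\ne0$. Then there
are real numbers $\underline t\le\overline t$ such
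that~\eqref{eq:main} has
\begin{itemize}
\item no entropy solution if $t<\underline t$;
\item at least one entropy solution if
$\underline t\le t\le\overline t$;
\item at least two entropy solutions if $t>\overline t$.
\end{itemize}
\end{thm}

Statements of this form originate with \textsc{Ambrosetti} and
\textsc{Prodi}~\cite{AP}, who treated $p=2$ and regular data;
see~\cite{AH} for the approach by a priori bounds and topological
degree. The $p$-Laplacian with function data is studied
in~\cite{AR,KS}, and semilinear problems with $L^1$ or measure data
in~\cite{FS,Or}.

In the generality above, the only earlier proof we know is that
of~\cite{CD22}. It uses a degree on a nonlinear metric space,
constructed in~\cite{CD16} from the degree for maps of class $(S)_+$.
To compute this degree, the homogeneous limit problem is analysed by
means of the weak Harnack inequality, a variational inequality, and
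the fact that only first eigenfunctions have constant sign. A further
compactness argument isolates its positive solutions.

Three changes allow us to dispense with these tools. First, we take as
unknown the measure $-\Delta_pu$. Then~\eqref{eq:main} is a compact
fixed point equation in the Banach space $\M$, and all the solutions
we need come from one corollary of Schauder's theorem. Second, we
separate the two solutions by the sign of
\[
m(u)=\inf_{|E|\ge c}\int_E|u|^{p-2}u\,dx\,,
\]
where $c>0$ depends only on $\Omega$, $p$ and $\lb$. The reason is
that a nontrivial solution of the limit problem is either positive
a.e. or negative on a set of measure at least $c$. Since $m$ is
homogeneous, a single rescaling lemma gives nonexistence, all the a
priori bounds and the separation. Third, one test function of Picone
type gives both the strong maximum principle and the comparison with
$\lambda_1$.

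From~\cite{CD22} we keep the reduction to the limit problem, the idea
of examining the positive and negative parts of its solutions, and the
final truncation argument, which goes back to \textsc{Deuel} and
\textsc{Hess}~\cite{DH}. Other borrowed ideas are credited where they
occur. No result of~\cite{CD16,CD22} is assumed. Besides Schauder's
theorem and textbook facts on Sobolev spaces, we quote only the basic
theorem of~\cite{B6,BGO} on the equation $-\Delta_pu=\mu$.

Section~\ref{sect:entropy} collects known properties of that equation,
with proofs. Section~\ref{sect:fixed} contains the fixed point setting
and Section~\ref{sect:hom} treats the limit problem. We deal with
large $|t|$ in Section~\ref{sect:asympt} and conclude in
Section~\ref{sect:proof}.


\section{Entropy solutions}
\label{sect:entropy}
We write $|E|$ for Lebesgue measure, $s^\pm=\max\{\pm s,0\}$,
$T_k(s)=\max\{-k,\min\{s,k\}\}$ and
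\[
A(\xi)=|\xi|^{p-2}\xi\,,\qquad
D(\xi,\eta)=(A(\xi)-A(\eta))\cdot(\xi-\eta)\,.
\]
Recall that $D\ge0$, and that $D(\xi_n,\xi)\to0$ implies
$\xi_n\to\xi$. With the norm $\|\mu\|=|\mu|(\Omega)$, the space $\M$
is a Banach space containing $L^1(\Omega)$ isometrically. We set
$V=\W\cap L^\infty(\Omega)$.

As in~\cite{B6}, $\T$ consists of the a.e. finite measurable functions
$u$ with $T_k(u)\in\W$ for all $k>0$, and $\nabla u$ is defined by
$\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla u$. This class is stable under
scalar multiples and maxima, and $\nabla u=\nabla w$ a.e. on
$\{u=w\}$. We always use quasi continuous representatives. If
$\varphi\in V$ and $j=k+\|\varphi\|_\infty$, then
$T_k(u-\varphi)=T_k(T_j(u)-\varphi)\in V$.

\begin{defn}
\label{defn:entropy}
Let $\mu\in\M$. A function $u\in\T$ is an \emph{entropy solution} of
the Dirichlet problem for $-\Delta_pu=\mu$ if
\begin{equation}
\label{eq:entropy}
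\int_\Omega A(\nabla u)\cdot\nabla T_k(u-\varphi)\,dx
\le\int_\Omega T_k(u-\varphi)\,d\mu
\end{equation}
for all $k>0$ and $\varphi\in C^\infty_c(\Omega)$. It is an entropy
solution of~\eqref{eq:main} if $g(x,u,\nabla u)\in L^1(\Omega)$ and
this holds with $\mu=g(x,u,\nabla u)+t\mu_0+\mu_1$.
\end{defn}

Every $\varphi\in V$ is the limit, in $\W$ and quasi everywhere, of a
uniformly bounded sequence in $C^\infty_c(\Omega)$.
Hence~\eqref{eq:entropy} extends to all $\varphi\in V$. For the same
reason, $\langle\mu,\varphi\rangle=\int_\Omega\varphi\,d\mu$ if
$\varphi\in V$ and $\mu\in\M\cap W^{-1,p'}(\Omega)$; for such $\mu$,
the usual weak solution in $\W$ is therefore an entropy solution. The
choice $\varphi=0$ in~\eqref{eq:entropy} gives
\begin{equation}
\label{eq:energy}
\|\nabla T_k(u)\|_p^p\le k\|\mu\|\qquad\text{for all $k>0$}\,.
\end{equation}
Thus the $p$-capacity of $\{|u|=\infty\}$ is at most $k^{1-p}\|\mu\|$
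for every $k$, so that $u$ is finite quasi everywhere.

The result we quote is the following; see~\cite{BGO}, which builds
on~\cite{B6}.

\begin{thm}
\label{thm:BGO}
For each $\mu\in\M$, the Dirichlet problem for $-\Delta_pu=\mu$ has
exactly one entropy solution, which we denote by $S\mu$. Moreover,
$\mu-f\in W^{-1,p'}(\Omega)$ for some $f\in L^1(\Omega)$.
\end{thm}

For $p>N$, and so for $N=1$, this is elementary:
$\M\subseteq W^{-1,p'}(\Omega)$, and entropy solutions are bounded
by~\eqref{eq:energy}, hence are weak solutions. By the definition,
$S0=0$, $S(-\mu)=-S\mu$ and $S(r^{p-1}\mu)=rS\mu$ for $r>0$.

Fix $\kappa>1$ with $\W\subseteq L^{\kappa p}(\Omega)$. Sobolev's
inequality gives
\begin{equation}
\label{eq:sobolev}
k^p\,|\{|u|\ge k\}|^{1/\kappa}\le C\|\nabla T_k(u)\|_p^p
\qquad\text{for all $u\in\T$ and $k>0$}\,.
\end{equation}
The next lemma is a rough form of the estimates of~\cite{B6}.

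\begin{lem}
\label{lem:estimate}
There are $C_0,\delta>0$, depending only on $\Omega$ and $p$, with the
following property. If $u\in\T$ and $\|\nabla T_k(u)\|_p^p\le kM$ for
all $k>0$, then
\[
\int_E\bigl(|u|^{p-1}+|\nabla u|^{p-1}\bigr)\,dx\le C_0M|E|^\delta
\qquad\text{for all measurable $E\subseteq\Omega$}\,.
\]
\end{lem}
\begin{proof}
By scaling we may take $M=1$. By~\eqref{eq:sobolev} and Chebyshev's
inequality,
\[
|\{|u|\ge k\}|\le Ck^{-\kappa(p-1)}\,,\qquad
|\{|\nabla u|\ge s\}|\le ks^{-p}+Ck^{-\kappa(p-1)}\,.
\]
In the second bound take $k=s^\gamma$ with $1/\kappa<\gamma<1$. Both
distribution functions then decay with an exponent larger than $p-1$.
So $|u|^{p-1}+|\nabla u|^{p-1}$ is bounded in some $L^r(\Omega)$ with
$r>1$, and H\"older's inequality concludes the proof.
\end{proof}

\begin{rem}
In~\cite{CD22}, instead of $g(x,u,\nabla u)\in L^1(\Omega)$, a
solution of~\eqref{eq:main} is required to satisfy
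$\varphi_p(u)\in\W$, where $\varphi_p(0)=0$ and
$\varphi_p'(s)^p=(1+s^2)^{-1/2}\log^{-2}(e+s^2)$. The solutions are
the same. Indeed, that condition follows from~\eqref{eq:energy} by
summing over the sets $\{2^j\le|u|<2^{j+1}\}$. Conversely, it gives
$\|\nabla T_k(u)\|_p^p\le Ck\log^2k$ for $k\ge2$, which in the proof
above still yields $|u|^{p-1}+|\nabla u|^{p-1}\in L^1(\Omega)$.
\end{rem}

For $u_n,u\in\T$, we write $u_n\conv u$ if
$(u_n,\nabla u_n)\to(u,\nabla u)$ a.e. and the functions
$|u_n|^{p-1}+|\nabla u_n|^{p-1}$ are equi-integrable. In the next
proposition, the argument for $(a)$ is taken from~\cite{CD16} and that
for $(b)$ follows \textsc{Boccardo} and \textsc{Murat}~\cite{BM}.

\begin{prop}
\label{prop:S}
The map $S$ has the following properties.
\begin{itemize}
\item[$(a)$]
If $u=S\mu$, $z\in V$ and $A(\nabla u)\cdot\nabla z\in L^1(\Omega)$,
then
\[
\int_\Omega A(\nabla u)\cdot\nabla z\,dx=\int_\Omega z\,d\mu\,.
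\]
In particular, $S\mu=0$ only if $\mu=0$.
\item[$(b)$]
If $(\nu_n)$ is bounded in $\M$, then $S\nu_n\conv u$ along a
subsequence, for some $u\in\T$. If moreover $\nu_n\to\nu$ in $\M$,
then $u=S\nu$.
\item[$(c)$]
If $\mu,\nu\in\M$ and $\nu-\mu\le h$ with $h\in L^1(\Omega)$, then
\[
\int_\Omega h\,T_1\bigl((S\nu-S\mu)^+\bigr)\,dx\ge0\,.
\]
\end{itemize}
\end{prop}
\begin{proof}
$(a)$ Let $k>\|z\|_\infty$ and $\tau>0$. Use~\eqref{eq:entropy} with
$\varphi=-\tau z$ at level $\tau k$, divide by $\tau$ and discard the
term containing $|\nabla u|^p$. This gives
\[
\int_{\{|z+u/\tau|<k\}}A(\nabla u)\cdot\nabla z\,dx
\le\int_\Omega T_k(z+u/\tau)\,d\mu\,.
\]
Let $\tau\to\infty$ by dominated convergence, and then replace $z$
by $-z$.

$(b)$ Let $u_n=S\nu_n$ and $\|\nu_n\|\le M$. By~\eqref{eq:energy},
Rellich's theorem and a diagonal argument, a subsequence of $(u_n)$
converges a.e. to some $u$ with all $T_k(u)\in\W$.
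Lemma~\ref{lem:estimate} gives the required equi-integrability and,
with Fatou's lemma, shows that $u$ is finite a.e. For $\varphi\in V$,
the functions $T_k(u_n-\varphi)$ are bounded in $\W$, hence converge
weakly to $T_k(u-\varphi)$. Write~\eqref{eq:entropy} as
\begin{multline}
\label{eq:minty}
\int_{\{|u_n-\varphi|<k\}}D(\nabla u_n,\nabla\varphi)\,dx
+\int_\Omega A(\nabla\varphi)\cdot\nabla T_k(u_n-\varphi)\,dx\\
\le\int_\Omega T_k(u_n-\varphi)\,d\nu_n\,.
\end{multline}
For $\varphi=T_j(u)$ the second integral tends to $0$, because
$\nabla\varphi$ vanishes a.e. on $\{|u|\ge j\}$ and
$\nabla T_k(u-\varphi)$ vanishes a.e. on $\{|u|<j\}$. The right hand
side is at most $kM$. Since $|\{|u_n-u|\ge k\}|\to0$, for every
$\eta>0$ we get
\[
\limsup_n|\{D(\nabla u_n,\nabla u)>\eta\}|
\le|\{|u|\ge j\}|+kM/\eta\,.
\]
Letting $k\to0$ and $j\to\infty$, we see that
$D(\nabla u_n,\nabla u)\to0$ in measure. So $\nabla u_n\to\nabla u$
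a.e. along a further subsequence.

If $\nu_n\to\nu$, replacing $\nu_n$ by $\nu$ in~\eqref{eq:minty} costs
at most $k\|\nu_n-\nu\|$. As
$\nu\in L^1(\Omega)+W^{-1,p'}(\Omega)$, the right hand side tends to
$\int_\Omega T_k(u-\varphi)\,d\nu$. By Fatou's lemma in the first
integral, \eqref{eq:minty} holds for $u$ and $\nu$. Thus $u=S\nu$.

$(c)$ Truncating the function $f$ in Theorem~\ref{thm:BGO}, we find
$\mu^n,\nu^n\in\M\cap W^{-1,p'}(\Omega)$ which converge to $\mu,\nu$
in $\M$. Test the equations of the weak solutions $S\nu^n$ and
$S\mu^n$ with $z_n=T_1((S\nu^n-S\mu^n)^+)$ and subtract. Since
$D\ge0$,
\[
0\le\int_\Omega z_n\,d(\nu^n-\mu^n)\le\int_\Omega hz_n\,dx+o(1)\,.
\]
By $(b)$, a subsequence of $(z_n)$ converges a.e. to
$T_1((S\nu-S\mu)^+)$, and dominated convergence applies.
\end{proof}


\section{A fixed point setting in the space of measures}
\label{sect:fixed}
Put $G(u)=g(x,u,\nabla u)$. If $u_n\conv u$ and $r_n\to+\infty$, then
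$(g_1)$, $(g_2)$ and Vitali's theorem give, in $L^1(\Omega)$,
\begin{equation}
\label{eq:vitali}
G(u_n)\to G(u)\,,\qquad
r_n^{1-p}G(r_nu_n)\to\la\,(u^+)^{p-1}-\lb\,(u^-)^{p-1}\,.
\end{equation}
Since $\nabla u=\nabla w$ a.e. on $\{u=w\}$, we also have
\begin{equation}
\label{eq:max}
u_n\conv u\,,\quad w_n\conv w\quad\Longrightarrow\quad
\max\{u_n,w_n\}\conv\max\{u,w\}\,.
\end{equation}
Define $K:\M\to\M$ and, for each $w\in S(\M)$, a truncated version
$K_w:\M\to\M$ by
\[
K(\nu)=G(S\nu)\,,\qquad
K_w(\nu)=G(\max\{S\nu,w\})+T_1\bigl((w-S\nu)^+\bigr)\,.
\]
By Proposition~\ref{prop:S}$(b)$, \eqref{eq:vitali}
and~\eqref{eq:max}, these maps are \emph{completely continuous}: they
are continuous and send bounded sets to relatively compact sets. The
entropy solutions of~\eqref{eq:main} are exactly the functions
$u=S\nu$ with
\begin{equation}
\label{eq:fixed}
\nu=K(\nu)+t\mu_0+\mu_1\,.
\end{equation}

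Schauder's theorem states that a continuous map of a nonempty closed
convex subset of a Banach space into a compact part of that subset has
a fixed point; for an earlier use with measure data, see~\cite{Gr}. We
need the following consequence, a form of the continuation principle
of \textsc{Leray} and \textsc{Schauder}~\cite{LS}. Its proof combines
the retraction argument of \textsc{Schaefer}~\cite{Sc} with the device
of moving the parameter by a scalar function, used by
\textsc{E.~Solan} and \textsc{O.~N.~Solan}~\cite{SS}.

\begin{lem}
\label{lem:cont}
Let $X$ be a Banach space and let $H:[0,\infty)\times X\to X$ be
completely continuous, with $H(0,\cdot)$ equal to a constant $x_0$.
Set $\Sigma=\{(s,x):x=H(s,x)\}$. Let $J:[0,\infty)\times X\to\R$ be
continuous, with $J(0,x_0)>0$ and $\Sigma\cap\{J\ge0\}$ bounded. Then
$J$ vanishes at some point of $\Sigma$.
\end{lem}
\begin{proof}
Choose $R$ with $s+\|x\|<R$ on $\Sigma\cap\{J\ge0\}$; in particular
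$\|x_0\|<R$. Let $P$ be the radial retraction of $X$ onto
$B=\{\|x\|\le R\}$, and let $J_R(s,x)=\min\{J(s,x),R-s-\|x\|\}$. The
map
\[
(s,x)\mapsto\bigl((s+J_R(s,x))^+,\,PH(s,x)\bigr)
\]
sends $[0,R]\times B$ continuously into a compact subset of itself, so
it has a fixed point $(s,x)$. If $s=0$, then $x=x_0$ and
$J_R(0,x_0)\le0$, which is false. Hence $s>0$ and $J_R(s,x)=0$. This
gives $J(s,x)\ge0$ and $\|x\|<R$, and the latter forces $x=H(s,x)$. By
the choice of $R$ we have $R-s-\|x\|>0$, and therefore $J(s,x)=0$.
\end{proof}


\section{The homogeneous limit problem}
\label{sect:hom}
The test function in the next lemma is that of Picone's identity, as
used by \textsc{Allegretto} and \textsc{Huang}~\cite{AlH}. The passage
from a logarithmic estimate to positivity is also known; see
e.g.~\cite{BP}.

\begin{lem}
\label{lem:picone}
Let $u=S\mu$ satisfy $u\ge0$, $u\ne0$ and $\mu\ge\lambda u^{p-1}$ for
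some $\lambda\in\R$. Then $u>0$ a.e. and $\lambda\le\lambda_1$.
\end{lem}
\begin{proof}
For $\eps>0$ let $\ell_\eps=\log(1+u/\eps)$. Then $\ell_\eps\in\W$,
because~\eqref{eq:energy} gives
\[
\int_\Omega\frac{|\nabla u|^p}{(u+\eps)^p}\,dx
\le\Bigl(\eps^{-p}+\sum_{j\ge0}2^{j+1-jp}\Bigr)\|\mu\|<\infty\,.
\]
Given $\varphi\in C^\infty_c(\Omega)$, the function
$z=|\varphi|^p(u+\eps)^{1-p}$ therefore belongs to $V$, and
\[
A(\nabla u)\cdot\nabla z
=p\,A(\varphi\nabla\ell_\eps)\cdot\nabla\varphi
-(p-1)|\varphi\nabla\ell_\eps|^p\in L^1(\Omega)\,.
\]
Set $Y_\eps=\|\varphi\nabla\ell_\eps\|_p$. By
Proposition~\ref{prop:S}$(a)$ and the inequalities of H\"older and
Young,
\begin{equation}
\label{eq:picone}
\lambda\int_\Omega\Bigl(\frac{u}{u+\eps}\Bigr)^{p-1}|\varphi|^p\,dx
\le p\,Y_\eps^{p-1}\|\nabla\varphi\|_p-(p-1)Y_\eps^p
\le\|\nabla\varphi\|_p^p\,.
\end{equation}
The left hand side is at least $-|\lambda|\,\|\varphi\|_p^p$, so
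$Y_\eps$ stays bounded as $\eps\to0$. Thus $\nabla\ell_\eps$ is
bounded in $L^p(B)$ for every open ball $B\Subset\Omega$. If $u$
vanishes on a subset of $B$ of positive measure, Poincar\'e's
inequality bounds $\ell_\eps$ in $L^p(B)$. Since
$\ell_\eps\to+\infty$ where $u>0$, it follows that $u=0$ a.e. in $B$.
So in each such ball either $u=0$ a.e. or $u>0$ a.e. As $\Omega$ is
connected and $u\ne0$, we have $u>0$ a.e. in $\Omega$. Letting
$\eps\to0$ in~\eqref{eq:picone}, we obtain
$\lambda\|\varphi\|_p^p\le\|\nabla\varphi\|_p^p$, that is,
$\lambda\le\lambda_1$.
\end{proof}

With $C_0,\delta$ as in Lemma~\ref{lem:estimate}, fix
$0<c\le|\Omega|$ such that $C_0\lb\,c^\delta\le1$. For measurable $u$
with $|u|^{p-1}\in L^1(\Omega)$, let
\[
m(u)=\inf\left\{\int_E|u|^{p-2}u\,dx:\,\,
\text{$E\subseteq\Omega$ measurable, $|E|\ge c$}\right\}\,.
\]
We have $m(ru)=r^{p-1}m(u)$ for $r>0$, and
\[
|m(u)-m(w)|\le\bigl\||u|^{p-2}u-|w|^{p-2}w\bigr\|_1\,.
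\]
Hence $u_n\conv u$ implies $m(u_n)\to m(u)$, and $m\circ S$ is
continuous on $\M$. Moreover,
\begin{equation}
\label{eq:sign}
|\{u<0\}|\ge c\ \Longrightarrow\ m(u)<0\,,\qquad
\text{$u>0$ a.e.}\ \Longrightarrow\ m(u)>0\,.
\end{equation}
For the first implication take $E=\{u<0\}$. For the second, choose
$\eta>0$ with $|\{u\le\eta\}|\le c/2$; then $m(u)\ge\eta^{p-1}c/2$.

Part $(b)$ of the next result is an instance of the maximum principle
on sets of small measure; compare~\cite{BN}.

\begin{thm}
\label{thm:hom}
Let $a<\lambda_1$, $0\le b\le\lb$ and $\sigma\in\R$. Suppose that
$v\in S(\M)\setminus\{0\}$ satisfies
\begin{equation}
\label{eq:hom}
v=S\bigl(a\,(v^+)^{p-1}-b\,(v^-)^{p-1}+\sigma\mu_0\bigr)\,.
\end{equation}
\begin{itemize}
\item[$(a)$] If $\sigma\le0$, then $m(v)<0$ and $b\le\lambda_1$.
\item[$(b)$] If $\sigma\ge0$, then $m(v)\ne0$. If in addition $b=0$,
then $m(v)>0$.
\end{itemize}
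\end{thm}
\begin{proof}
$(a)$ Let $y=v^+$. Proposition~\ref{prop:S}$(a)$ with $z=T_k(y)$ gives
\begin{equation}
\label{eq:plus}
\lambda_1\|T_k(y)\|_p^p\le\|\nabla T_k(y)\|_p^p
\le a\int_\Omega y^{p-1}T_k(y)\,dx\,.
\end{equation}
Suppose that $y^r$ is integrable for some $r\in[p-1,p)$, as is the
case for $r=p-1$. Since $y^{p-1}T_k(y)\le k^{p-r}y^r$,
from~\eqref{eq:sobolev} and~\eqref{eq:plus} we get
$|\{y\ge k\}|\le Ck^{-\kappa r}$. So $y^q$ is integrable for
$0<q<\kappa r$, and after finitely many steps $y\in L^p(\Omega)$.
Letting $k\to\infty$ in~\eqref{eq:plus}, we find
$\lambda_1\|y\|_p^p\le a\|y\|_p^p$, so that $y=0$. Now
Lemma~\ref{lem:picone} applies to
$-v=S(b\,(-v)^{p-1}-\sigma\mu_0)$ and gives $v<0$ a.e. and
$b\le\lambda_1$. By~\eqref{eq:sign}, $m(v)<0$.

$(b)$ If $v\ge0$, then $v>0$ a.e. by Lemma~\ref{lem:picone}, and
$m(v)>0$. Otherwise $L=\int_\Omega(v^-)^{p-1}\,dx$ is positive.
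Proposition~\ref{prop:S}$(a)$ with $z=-T_k(v^-)$ gives
$\|\nabla T_k(v^-)\|_p^p\le kbL$. By Lemma~\ref{lem:estimate},
\[
L\le C_0\,bL\,|\{v<0\}|^\delta\,.
\]
In this case, therefore, $b>0$ and $|\{v<0\}|\ge c$, so that $m(v)<0$.
\end{proof}


\section{A priori bounds and large values of the parameter}
\label{sect:asympt}
From now on $\mu_0,\mu_1$ are as in Theorem~\ref{thm:main}. For
$0\le\theta\le1$ and a fixed $w\in S(\M)$, consider the equations
\begin{align}
\label{eq:K}
\nu&=\theta K(\nu)+t\mu_0+\mu_1\,,\\
\label{eq:Kw}
\nu&=\theta K_w(\nu)+t\mu_0+\mu_1\,.
\end{align}

\begin{lem}
\label{lem:blowup}
Let $(\theta_n,t_n,\nu_n)$ be a sequence of solutions
of~\eqref{eq:K}, or of~\eqref{eq:Kw}, with
$\varrho_n=\|\nu_n\|+|t_n|\to\infty$. Then, along a subsequence,
\[
\theta_n\to\theta\,,\qquad t_n/\varrho_n\to\sigma\,,\qquad
m(S\nu_n)/\varrho_n\to m(v)\,,
\]
where $v\ne0$ solves~\eqref{eq:hom} with $a=\theta\la<\lambda_1$. Here
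$b=\theta\lb$ in the case of~\eqref{eq:K}, and $b=0$ in the case
of~\eqref{eq:Kw}.
\end{lem}
\begin{proof}
Let $r_n=\varrho_n^{1/(p-1)}$ and $v_n=S(\nu_n/\varrho_n)$, so that
$S\nu_n=r_nv_n$. By Proposition~\ref{prop:S}$(b)$ we may assume that
$\theta_n\to\theta$, $t_n/\varrho_n\to\sigma$ and $v_n\conv v$. Then
$m(S\nu_n)/\varrho_n=m(v_n)\to m(v)$ and, by~\eqref{eq:max},
$\max\{v_n,w/r_n\}\conv v^+$. Divide the equation by $\varrho_n$ and
use~\eqref{eq:vitali}. In both cases,
\[
\nu_n/\varrho_n\to
\nu:=a\,(v^+)^{p-1}-b\,(v^-)^{p-1}+\sigma\mu_0
\qquad\text{in $\M$}\,.
\]
Hence $v=S\nu$ and $\|\nu\|+|\sigma|=1$. If $v=0$, then
$\sigma\mu_0=\nu=0$ by Proposition~\ref{prop:S}$(a)$, which is
impossible since $\mu_0\ne0$.
\end{proof}

\begin{prop}
\label{prop:bounds}
Let $\tau\in\R$. The following sets are bounded in
$[0,1]\times\R\times\M$:
\begin{itemize}
\item[$(a)$] the solutions $(\theta,t,\nu)$ of~\eqref{eq:K} with
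$\theta=1$ and $t\le\tau$;
\item[$(b)$] the solutions of~\eqref{eq:K} with $t=\tau$ and
$m(S\nu)\ge0$;
\item[$(c)$] the solutions of~\eqref{eq:K} with $m(S\nu)=0$;
\item[$(d)$] the solutions of~\eqref{eq:Kw} with $t=\tau$.
\end{itemize}
\end{prop}
\begin{proof}
If one of these sets were unbounded, Lemma~\ref{lem:blowup} would give
a solution $v\ne0$ of~\eqref{eq:hom} with, respectively,
\begin{alignat*}{2}
&(a)\ \ \sigma\le0,\ b=\lb>\lambda_1\,;\qquad\quad
&&(b)\ \ \sigma=0,\ m(v)\ge0\,;\\
&(c)\ \ m(v)=0\,;
&&(d)\ \ \sigma=0,\ b=0\,.
\end{alignat*}
Theorem~\ref{thm:hom} excludes the first three cases directly. In the
last one it gives both $m(v)<0$ and $m(v)>0$.
\end{proof}

\begin{thm}
\label{thm:two}
There is $\overline t\in\R$ such that, for every $t>\overline t$,
problem~\eqref{eq:main} has entropy solutions $u_1,u_2$ with
$m(u_1)>0>m(u_2)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:picone} with $\lambda=0$, we have $S\mu_0>0$ a.e.
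Hence, as $t\to+\infty$,
\[
t^{-1}m(S(t\mu_0+\mu_1))=m(S(\mu_0+\mu_1/t))\to m(S\mu_0)>0\,.
\]
By this and Proposition~\ref{prop:bounds}$(c)$, there is $\overline t$
such that, for $t>\overline t$, we have $m(S(t\mu_0+\mu_1))>0$ and
$m(S\nu)\ne0$ for every solution of~\eqref{eq:K} with
$0\le\theta\le1$. Fix such a $t$ and define on $[0,\infty)\times\M$
\begin{gather*}
H(s,\nu)=\min\{s,1\}\,K(\nu)+\bigl(t-(s-1)^+\bigr)\mu_0+\mu_1\,,\\
J_1(s,\nu)=\min\{m(S\nu),\,1-s\}\,,\qquad
J_2(s,\nu)=\max\{m(S\nu),\,s-1\}\,.
\end{gather*}
Thus $H$ first raises $\theta$ from $0$ to $1$ and then lowers the
coefficient of $\mu_0$. It is completely continuous,
$H(0,\cdot)=t\mu_0+\mu_1$, and $J_i(0,t\mu_0+\mu_1)>0$ for $i=1,2$.
Where $J_i\ge0$, either $s\ge1$, or $s\le1$ and $m(S\nu)\ge0$. So,
with $\Sigma$ as in Lemma~\ref{lem:cont}, the set
$\Sigma\cap\{J_i\ge0\}$ is bounded by parts $(a)$ and $(b)$ of
Proposition~\ref{prop:bounds}.

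Lemma~\ref{lem:cont} gives $(s_i,\nu_i)\in\Sigma$ with
$J_i(s_i,\nu_i)=0$. In both cases $s_i\le1$, so $m(S\nu_i)\ne0$. The
form of $J_1$ and $J_2$ then forces $s_1=s_2=1$ and
$m(S\nu_1)>0>m(S\nu_2)$. Thus $\nu_1,\nu_2$ solve~\eqref{eq:fixed},
and we take $u_i=S\nu_i$.
\end{proof}


\section{Proof of the main theorem}
\label{sect:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the set of those $t$ for which~\eqref{eq:fixed} has a
solution, and let $\underline t=\inf I$. By
Proposition~\ref{prop:bounds}$(a)$ and Theorem~\ref{thm:two}, we have
$-\infty<\underline t\le\overline t$, and there are two entropy
solutions for $t>\overline t$. It remains to show that
$I=[\underline t,+\infty)$.

Take $t_n\in I$ with $t_n\to\underline t$, and corresponding solutions
$\nu_n$ of~\eqref{eq:fixed}. They are bounded by
Proposition~\ref{prop:bounds}$(a)$. Since $K$ is completely
continuous, a subsequence converges to some $\underline\nu$, and
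\[
\underline\nu=G(w)+\underline t\,\mu_0+\mu_1\,,
\qquad\text{where $w=S\underline\nu$}\,.
\]
Now let $t\ge\underline t$. By Proposition~\ref{prop:bounds}$(d)$,
Lemma~\ref{lem:cont} applies to
\[
H(s,\nu)=sK_w(\nu)+t\mu_0+\mu_1\,,\qquad J(s,\nu)=1-s\,.
\]
It gives $\nu\in\M$ such that, with $u=S\nu$ and $z=T_1((w-u)^+)$,
\[
\nu=G(\max\{u,w\})+z+t\mu_0+\mu_1\,.
\]
Since $\mu_0\ge0$, we have
\[
\underline\nu-\nu\le h:=G(w)-G(\max\{u,w\})-z\,.
\]
Moreover, $h=-z$ a.e. on $\{z>0\}=\{u<w\}$. By
Proposition~\ref{prop:S}$(c)$,
\[
0\le\int_\Omega hz\,dx=-\int_\Omega z^2\,dx\,.
\]
So $z=0$ and $u\ge w$ a.e. Hence $\nu$ solves~\eqref{eq:fixed}, and
$t\in I$.
\end{proof}


\end{document}
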